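\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[cor]{Definition}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\one}{\mathbf 1}
\newcommand{\C}{{\mathcal C}}

\begin{document}

\title{Tutte's golden identity and linkless embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tutte's golden identity relates the values at $\phi+2$ and $\phi+1$ of the flow polynomial $F_G$ of a planar cubic graph, where $\phi$ is the golden ratio. We extend it to linklessly embeddable graphs: for a flat embedding of a cubic graph $G$ with $E$ edges, $F_G(\phi+2)$ equals $\phi^E$ times the squared modulus of the Yamada polynomial at $e^{2\pi i/5}$. This range is optimal: a cubic graph is linklessly embeddable if and only if every cubic graph topologically contained in it has an embedding satisfying the identity. For arbitrary vertex degrees we obtain a sum of squares and a sharp inequality. In particular $F_G(\phi+2)\geq 0$ for every linklessly embeddable graph. The identity has an analogue for each unitary ribbon fusion category, hence for each Beraha number, and these identities together characterize flat embeddings.
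\end{abstract}

\maketitle

\section{Introduction}

Let $\phi=\frac{1+\sqrt5}{2}$. Tutte \cite{T} proved that the chromatic polynomial of a triangulation $T$ of the sphere with $V(T)$ vertices satisfies
\[
\chi_T(\phi+2)=(\phi+2)\,\phi^{3V(T)-10}\,\chi_T(\phi+1)^2 .
\]
The dual of $T$ is a planar cubic graph $G$ with $E=3V(T)-6$ edges and flow polynomial $F_G(Q)=Q^{-1}\chi_T(Q)$. In these terms the golden identity reads
\begin{equation}\label{tutte}
F_G(\phi+2)=\phi^{E}\,F_G(\phi+1)^2 .
\end{equation}
Its best known consequence is the inequality $F_G(\phi+2)>0$, a companion at $Q=3.618\ldots$ of the four-color theorem $F_G(4)>0$.

Fendley and Krushkal \cite[Theorem 1]{FK1} derived (\ref{tutte}) from the Temperley-Lieb algebra and explained it by level-rank duality. The identity fails already for $K_{3,3}$, and Agol and Krushkal \cite{AK1} conjectured that it fails for every non-planar bridgeless cubic graph. It has been extended to graphs in $3$-space \cite{AK2} and on the torus \cite{FK3} by replacing the flow polynomial on \emph{both} sides with invariants of the embedding.

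Our purpose is to show that the flow polynomial can be kept on the left, together with its positivity, far beyond planar graphs. An embedding $\Gamma$ of a graph $G$ in $S^3$ is \emph{flat} if every cycle bounds a disk whose interior misses $\Gamma$. By a theorem of Robertson, Seymour and Thomas \cite{RST}, the graphs with a flat embedding are exactly the linklessly embeddable ones. Set $\zeta=e^{2\pi i/5}$, and let $R_\Gamma$ be the Yamada polynomial. We prove (theorem \ref{thm:golden}) that every flat embedding of a cubic graph satisfies
\begin{equation}\label{golden}
F_G(\phi+2)=\phi^{E}\,|R_\Gamma(\zeta)|^2 .
\end{equation}
For a graph drawn in the plane $R_\Gamma(\zeta)=F_G(\phi+1)$, and (\ref{golden}) is Tutte's identity. When the degrees are arbitrary, the right side becomes a sum of squared moduli. Thus
\begin{equation}\label{positive}
F_G(\phi+2)\geq 0\quad\text{for every linklessly embeddable graph } G.
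\end{equation}
The inequality is strict if $G$ is also bridgeless and either cubic or apex.

The converse holds as well (theorem \ref{thm:converse}): \emph{a cubic graph $G$ is linklessly embeddable if and only if every cubic graph having a subdivision in $G$ admits an embedding which satisfies} (\ref{golden}). To prove this we show that an intrinsically linked cubic graph contains a subdivision of the Petersen graph or of the Franklin graph. The values of $F(\phi+2)$ for these two graphs are $-5$ and $3(\phi+4)$. The first is incompatible with (\ref{golden}) because of its sign, and the second because of the prime $3$.

The source of (\ref{golden}) is that $\phi+2=1+\phi^2$ is the global dimension of the Fibonacci category. For any unitary ribbon fusion category we consider a sum of squared graph evaluations, and show that on flat graphs it obeys the defining relations of the flow polynomial. This gives an identity for each Beraha number $B_n$, $n\geq5$, which at $B_5=\phi+1$ has a single term. A spatial graph is flat if and only if its subgraphs satisfy these identities for all categories (theorem \ref{thm:flat}).

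The squared evaluations were introduced by Yokota \cite{Yo}. Their behavior under collapsing an edge and their relation to $3$-manifold invariants are known, see \cite{Yo,BGM,Be}. For planar graphs, the reading of Tutte's identity as a formula for squared Fibonacci evaluations appears in \cite{FFNWW}, and positivity without the cubic hypothesis was observed in \cite{PT}. What is added here is the connection with flat embeddings, and the two converse theorems.

Section \ref{sec:yokota} recalls flat embeddings and the Yokota invariant and proves the general identity. Section \ref{sec:golden} specializes it to the golden ratio, and section \ref{sec:converse} proves the converse for cubic graphs. Section \ref{sec:other} treats other values of $Q$.

\section{The flow polynomial and the Yokota invariant}\label{sec:yokota}

Graphs are finite and may have loops and multiple edges. A \emph{spatial graph} $\Gamma$ is a piecewise linear embedding of a graph $G$ in $S^3$. The numbers of vertices and edges are denoted $V$ and $E$.

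\subsection{Flows and flat embeddings}
The flow polynomial $F_G(Q)$ counts nowhere-zero flows with values in an abelian group of order $Q$. It equals $1$ for a graph without edges, and it is determined by
\begin{equation}\label{flow}
F_G=\begin{cases}F_{G/e}-F_{G\backslash e}&\text{if $e$ is not a loop,}\\
(Q-1)\,F_{G\backslash e}&\text{if $e$ is a loop.}\end{cases}
\end{equation}

A graph is \emph{linklessly embeddable} if it has an embedding in which any two disjoint cycles have linking number zero. A \emph{$\Delta Y$ move} replaces the three edges of a triangle with a new vertex joined to its corners. The \emph{Petersen family} consists of the seven graphs related to $K_6$ by these moves and their inverses. We use two theorems of \cite{RST}.

\smallskip
(R1) A graph is linklessly embeddable if and only if it has a flat embedding, and if and only if it has no minor in the Petersen family.

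(R2) A spatial graph is flat if and only if the complement of each of its subgraphs has free fundamental group.
\smallskip

If $\Gamma$ is flat, then so is $\Gamma\backslash e$. So is $\Gamma/e$ for a non-loop edge $e$, by (R2), since shrinking $e$ does not change the complement of a subgraph containing it.

\subsection{The Yokota invariant}
Let $\C$ be a unitary ribbon fusion category; see \cite{Tu} for the graphical calculus. Let $I$ be the set of its simple objects up to isomorphism, $d_i>0$ their dimensions, and
\[
\dim\C=\sum_{i\in I}d_i^2 .
\]
Choose a diagram of $\Gamma$, orient the edges, and color them by a map $c$ to $I$. A vertex $v$ of degree $k$ carries the space
$H_v=\Hom(\one,x_1\otimes\cdots\otimes x_k)$,
where the $x_j$ are the colors of the incident edges or their duals, according to orientation. This is a Hilbert space with inner product $a^\dagger b$. The Reshetikhin-Turaev evaluation of the diagram is a linear functional $Z(\Gamma,c)$ on $\bigotimes_vH_v$. The \emph{Yokota invariant} is
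\[
Y(\Gamma,c)=\|Z(\Gamma,c)\|^2 .
\]
The evaluation is unchanged by the Reidemeister moves for spatial graphs, except for adding a curl to an edge and braiding two adjacent edges at a vertex. These two moves compose $Z$ with a twist or a braiding, and both operators are unitary. So $Y$ does not depend on the diagram.

\begin{defi}
Summing over the colorings in which no edge has the unit color $\one$, set
\[
N_\C(\Gamma)=\sum_{c}\Big(\prod_e d_{c(e)}\Big)\,Y(\Gamma,c).
\]
\end{defi}

This number is non-negative, and it equals $1$ if $\Gamma$ has no edges. It does not depend on the orientations, since reversing an edge amounts to dualizing its color.

\begin{lem}\label{lem:relations}
{\rm (1)} If $e$ is not a loop, then $N_\C(\Gamma)=N_\C(\Gamma/e)-N_\C(\Gamma\backslash e)$.

{\rm (2)} If $e$ is a loop bounding a disk whose interior misses $\Gamma$, then $N_\C(\Gamma)=(\dim\C-1)\,N_\C(\Gamma\backslash e)$.
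\end{lem}

\begin{proof}
Fix a coloring $c$ of the edges other than $e$, and let $c_i$ be its extension giving $e$ the color $i$.

(1) Take a diagram in which $e$ is a short arc without crossings. Let $x$ and $y$ be the tensor products of the other colors at its two ends. Write $a\cdot b$ for the result of joining two vertex vectors along $e$. By semisimplicity the map
\[
\bigoplus_{i\in I}\Hom(\one,x\otimes i)\otimes\Hom(\one,i^*\otimes y)\longrightarrow\Hom(\one,x\otimes y),
\qquad a\otimes b\mapsto\sqrt{d_i}\;a\cdot b,
\]
is an isomorphism. By Schur's lemma different summands have orthogonal images, and $\langle a\cdot b,a'\cdot b'\rangle=d_i^{-1}\langle a,a'\rangle\langle b,b'\rangle$ on the $i$th summand. The map is therefore unitary, and
\[
Y(\Gamma/e,c)=\sum_{i\in I}d_i\,Y(\Gamma,c_i).
\]
The term $i=\one$ is $Y(\Gamma\backslash e,c)$. Multiplying by the weights of the other edges and summing over $c$ gives (1).

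(2) Shrink $e$ along the disk. This yields a diagram in which $e$ is a small loop without crossings whose two ends are adjacent at its vertex. Then $Z(\Gamma,c_i)=Z(\Gamma\backslash e,c)\circ\kappa$, where $\kappa$ caps off these two ends. The operator $\kappa\kappa^\dagger$ creates a circle colored $i$, so it is multiplication by $d_i$. Hence $Y(\Gamma,c_i)=d_i\,Y(\Gamma\backslash e,c)$. Including its weight, $e$ contributes the factor $\sum_{i\neq\one}d_i^2=\dim\C-1$.
\end{proof}

\begin{lem}\label{lem:main}
If $\Gamma$ is a flat embedding of $G$, then
\begin{equation}\label{general}
F_G(\dim\C)=N_\C(\Gamma).
\end{equation}
\end{lem}

\begin{proof}
Deletion and contraction preserve flatness, and every loop of a flat graph satisfies the hypothesis of lemma \ref{lem:relations}(2). So on flat graphs $N_\C$ obeys (\ref{flow}) with $Q=\dim\C$. The claim follows by induction on $E$.
\end{proof}

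\section{The golden identity for flat graphs}\label{sec:golden}

We normalize the Yamada polynomial \cite{Ya} as follows. Replace each crossing of a diagram of $\Gamma$ with
\begin{equation}\label{skein}
q\,(A\text{-smoothing})+q^{-1}(B\text{-smoothing})-(4\text{-valent vertex}),
\end{equation}
and evaluate the flow polynomials of the resulting planar graphs at $Q=q+2+q^{-1}$. The result is $R_\Gamma(q)\in{\mathbb Z}[q^{\pm1}]$. For a cubic graph it is independent of the diagram up to a factor $\pm q^m$. Note that $q=\zeta$ corresponds to $Q=\phi+1$. Set
\[
\theta_k=\frac{\phi^k+(-1)^k\phi}{\phi^2}.
\]
This is the value at $\phi+1$ of the flow polynomial of $k$ parallel edges. In particular $\theta_3=1$.

\begin{theorem}\label{thm:golden}
Let $\Gamma$ be a flat embedding of a graph $G$. If $G$ is cubic, then
\[
F_G(\phi+2)=\phi^E\,|R_\Gamma(\zeta)|^2 .
\]
For arbitrary $G$ one has $F_G(\phi+2)\geq0$, and for every diagram of $\Gamma$
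\begin{equation}\label{inequality}
F_G(\phi+2)\,\prod_v\theta_{\deg v}\;\geq\;\phi^E\,|R_\Gamma(\zeta)|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Consider the Temperley-Lieb category with Kauffman bracket variable $A=e^{3\pi i/5}$. Then $A^4=\zeta$, and the loop value is $d=-A^2-A^{-2}=\phi$. The quotient by the trace radical is a unitary ribbon fusion category. In it the Jones-Wenzl projector $\tau=P^{(2)}$ generates the Fibonacci category $\C$, with
\[
I=\{\one,\tau\},\qquad \tau\otimes\tau\cong\one\oplus\tau,\qquad d_\tau=\phi,\qquad \dim\C=\phi+2 .
\]
Only one coloring avoids $\one$, so lemma \ref{lem:main} gives
\begin{equation}\label{norm}
F_G(\phi+2)=\phi^E\,\|Z(\Gamma,\tau)\|^2\;\geq\;0 .
\end{equation}

The map $\overline\Phi$ of \cite[section 5.1]{FK1} replaces each edge of a planar graph with $P^{(2)}$, and each $k$-valent vertex with $d^{(k-2)/2}$ times the diagram joining neighboring strands. It sends a closed planar graph to its flow polynomial at $d^2$. The Kauffman bracket of a crossing of two such doubled edges is the image of (\ref{skein}) with $q=A^4$; see \cite{FK2}. Let $w_k\in\Hom(\one,\tau^{\otimes k})$ be the image of the $k$-valent vertex. It follows that
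\[
R_\Gamma(\zeta)=Z(\Gamma,\tau)\Big(\bigotimes_v w_{\deg v}\Big),\qquad \|w_k\|^2=\theta_k .
\]
Now (\ref{inequality}) follows from (\ref{norm}) by the Cauchy-Schwarz inequality. If $G$ is cubic, each $H_v$ is one-dimensional and is spanned by the unit vector $w_3$. In this case $\|Z(\Gamma,\tau)\|=|R_\Gamma(\zeta)|$.
\end{proof}

Recall that $G$ is \emph{apex} if deleting some vertex makes it planar. Apex graphs are linklessly embeddable, since no member of the Petersen family is apex.

\begin{cor}\label{cor:positive}
Every linklessly embeddable graph $G$ satisfies $F_G(\phi+2)\geq0$. The inequality is strict if $G$ is bridgeless and either is apex or has at most three vertices of degree greater than $3$.
\end{cor}

\begin{proof}
The first statement follows from (R1) and theorem \ref{thm:golden}. If $F_G(\phi+2)=0$, then $F_G$ also vanishes at the Galois conjugate $(5-\sqrt5)/2=1.381\ldots$. However, a bridgeless graph with at most three vertices of degree greater than $3$ has no flow root in $(1,1.43)$. This is a theorem of Dong \cite{Do}; the near-cubic case is due to Jackson \cite{J}.

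Now let $G$ be bridgeless with $G-v$ planar, and discard isolated vertices. Replace each vertex $u\neq v$ with a cycle of length $\deg u$, attaching one of the edges at $u$ to each vertex of the cycle. This can be done keeping the complement of $v$ planar. The new graph is bridgeless and apex, and all its vertices other than $v$ are trivalent, so its value at $\phi+2$ is positive. For a linklessly embeddable graph $H$ and a non-loop edge $e$,
\[
F_{H/e}(\phi+2)=F_H(\phi+2)+F_{H\backslash e}(\phi+2)\geq F_H(\phi+2).
\]
Contracting all but one edge of each new cycle produces $G$ with some extra loops, and each loop contributes the positive factor $\phi+1$.
\end{proof}

{\bf Remarks.} 1. Draw $K_{3,3}$ as a M\"obius ladder with one crossing. Up to complex conjugation $R_\Gamma(\zeta)=-\zeta\phi^{-2}-\zeta^{-1}\phi^{-4}$, and both sides of (\ref{golden}) equal $3\phi+1$.

2. The factors $\theta_k$ in (\ref{inequality}) are sharp. The wheel with $k$ spokes has flow polynomial $(Q-2)^k+(-1)^k(Q-2)$. Its values at $\phi+2$ and $\phi+1$ are $\phi^2\theta_k$ and $(-1)^k\phi^{1-k}\theta_k$, which gives equality. Dually, every connected plane graph $T$ with $E$ edges satisfies
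\[
\chi_T(\phi+2)\prod_f\theta_{|f|}\;\geq\;(\phi+2)\,\phi^{E-4}\,\chi_T(\phi+1)^2,
\]
where $|f|$ is the length of the face $f$.

3. The identity of \cite{AK2} implies $|R_\Gamma(e^{\pi i/5})|=\phi^E|R_\Gamma(\zeta)|^2$ for all cubic spatial graphs. For flat ones we therefore also have $F_G(\phi+2)=|R_\Gamma(e^{\pi i/5})|$.

4. We have not proved that (\ref{positive}) is strict for every bridgeless linklessly embeddable graph.

\section{The Petersen and Franklin graphs}\label{sec:converse}

In this section $G$ \emph{contains} $H$ if a subdivision of $H$ is a subgraph of $G$. After deleting edges from a cubic graph we always suppress the vertices of degree two. The \emph{Franklin graph} is the cubic graph on twelve vertices made of three disjoint $4$-cycles, any two of which are joined by two edges. These edges match a pair of opposite vertices of one cycle with a pair of opposite vertices of the other.

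\begin{theorem}\label{thm:converse}
The following conditions on a cubic graph $G$ are equivalent.
\begin{enumerate}
\item[(a)] $G$ is linklessly embeddable.
\item[(b)] Every cubic graph contained in $G$ has an embedding in $S^3$ satisfying the golden identity {\rm(\ref{golden})}.
\item[(c)] For every cubic graph $H$ contained in $G$ there is $x\in{\mathbb Z}[\zeta]$ with $F_H(\phi+2)=\phi^{E(H)}|x|^2$.
\item[(d)] $G$ contains neither the Petersen graph nor the Franklin graph.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) follows from (R1) and theorem \ref{thm:golden}, and (b)$\Rightarrow$(c) holds because $R_\Gamma$ has integer coefficients. The next two lemmas give (c)$\Rightarrow$(d) and (d)$\Rightarrow$(a).

\begin{lem}\label{lem:values}
The value $F(\phi+2)$ is $-5$ for the Petersen graph and $3(\phi+4)$ for the Franklin graph. Neither number has the form $\phi^m|x|^2$ with $m\in{\mathbb Z}$, $x\in{\mathbb Z}[\zeta]$.
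\end{lem}

\begin{proof}
The flow polynomial of the Petersen graph is
\[
(Q-1)(Q-2)(Q-3)(Q-4)(Q^2-5Q+10).
\]
At $Q=\phi+2$ we have $Q^2-5Q=-5$, so the value is $-5$, which is negative.

For the Franklin graph we count flows in a group of order $Q\geq3$. View the graph as a ring of three $4$-cycles, and orient the six connecting edges along the ring. Suppose nonzero flows $x_1,\dots,x_4$ with sum zero enter a $4$-cycle, in cyclic order. The number of nowhere-zero extensions to the cycle is $Q-4$, plus one if $x_1+x_2=0$, plus one if $x_2+x_3=0$. Thus $F=\operatorname{tr}S^3$, where
\[
S=1+\sigma+(Q-4)J
\]
acts on functions of an ordered pair of nonzero group elements. Here $\sigma$ exchanges the two entries. The matrix $J$ has entry $1$ when two pairs have the same sum, and $0$ otherwise.

The indicator function of the pairs with sum $t$ is an eigenvector of $S$. Its eigenvalue is $\lambda_0=2+(Q-4)(Q-1)$ for $t=0$, and $\lambda_1=2+(Q-4)(Q-2)$ for $t\neq0$. The symmetric functions orthogonal to these have eigenvalue $2$, and they form a space of dimension $\binom Q2-Q$. The antisymmetric functions have eigenvalue $0$. Hence
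\[
F(Q)=\lambda_0^3+(Q-1)\lambda_1^3+4Q(Q-3).
\]
At $Q=\phi+2$ we have $\lambda_0=1$, $\lambda_1=\sqrt5/\phi$ and $Q(Q-3)=\sqrt5$, so
\[
F(\phi+2)=1+(15-5\phi)+(8\phi-4)=3(\phi+4).
\]

Since $3$ has order four modulo $5$, it is prime in ${\mathbb Z}[\zeta]$, and $\phi$ is a unit there. If $3(\phi+4)=\phi^m x\bar x$, then $3$ divides one of $x,\bar x$, hence both. It follows that $3$ divides $\phi+4$. This is impossible, as $\phi+4$ has norm $19$ in ${\mathbb Q}(\sqrt5)$.
\end{proof}

\begin{lem}\label{lem:obstructions}
A cubic graph which is not linklessly embeddable contains the Petersen graph or the Franklin graph.
\end{lem}

\begin{proof}
The Petersen family consists of the graphs
\[
K_6\to G_7\to K_{4,4}^-,\qquad K_{3,3,1}\to G_8\to G_9\to P .
\]
Here the arrows are $\Delta Y$ moves, $K_{4,4}^-$ is $K_{4,4}$ with one edge removed, and $P$ is the Petersen graph. By (R1) the given graph $G$ has a minor $M$ in this family. Choose $M$ with as many vertices as possible.

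Since $G$ is cubic, it contains a cubic graph $H$ obtained from $M$ by expanding each vertex $v$ into a tree $T_v$ with $\deg v-2$ vertices. Suppose $\deg v\geq4$. Then $T_v$ has at least two leaves, and each leaf is incident to two edges of $M$. Call two such edges \emph{paired} at $v$. We claim that
\begin{equation}\label{rule}
\text{two paired edges do not lie in a common triangle of } M.
\end{equation}
Indeed, suppose $vx$ and $vy$ are paired at the leaf $v'$, and $xy$ is an edge of $M$. Contract $T_v-v'$ and each of the other trees to a point, and remove $xy$. The result is obtained from $M$ by a $\Delta Y$ move with new vertex $v'$, contrary to the choice of $M$.

We go through the possibilities for $M$. If $M=P$, there is nothing to prove.

\smallskip
{\em The graphs $K_6$, $G_7$, $K_{3,3,1}$.} In $K_6$ any two edges at a vertex lie in a triangle. In $G_7$ there is a vertex of degree four with three pairwise adjacent neighbors. In $K_{3,3,1}$ there is a vertex of degree four with one neighbor adjacent to the other three. In each case (\ref{rule}) cannot hold, so these graphs do not occur.

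\smallskip
{\em The graph $G_9$.} It consists of a hexagon $h_1\ldots h_6$ and a triangle $x_1x_2x_3$, with $x_i$ joined to $h_i$ and $h_{i+3}$. By (\ref{rule}) the triangle expands to a second hexagon, joined to the first by six spokes. Up to the symmetry $h_i\mapsto h_{i+3}$, the indices of the spokes along the second hexagon occur in one of the orders
\[
145236,\qquad 142536,\qquad 142563,\qquad 145263 .
\]
The first gives the Franklin graph, with $4$-cycles through the spokes $45$, $23$ and $61$. In the other three cases delete the spoke $6$, $6$ and $4$, respectively. This leaves two pentagons joined in the order $14253$, which is the Petersen graph.

\smallskip
{\em The graph $G_8$.} Let $K_{3,3,1}$ have parts $\{a_1,a_2,a_3\}$, $\{b_1,b_2,b_3\}$, $\{t\}$. Obtain $G_8$ by the $\Delta Y$ move on $ta_1b_1$, with new vertex $y$. For $i=2,3$, (\ref{rule}) forces $a_it$ to be paired with $a_ib_1$ at $a_i$. Let $p_i$ be their common end in $H$, and $A_i$ the other vertex of $T_{a_i}$. Similarly $b_it$ is paired with $b_ia_1$ at a vertex $q_i$, and the other vertex of $T_{b_i}$ is $B_i$.

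One of the two pairs at $t$ avoids $ty$. By (\ref{rule}) and symmetry we may assume it is $\{ta_2,ta_3\}$. Delete $ty$. Then $a_1$ and $b_1$ become adjacent, and $T_t$ becomes an edge $t't''$, with $t'$ joined to $p_2,p_3$ and $t''$ joined to $q_2,q_3$. This is the Franklin graph, with $4$-cycles
\[
A_2B_2A_3B_3,\qquad t'p_2b_1p_3,\qquad t''q_2a_1q_3 .
\]

\smallskip
{\em The graph $K_{4,4}^-$.} Let the parts be $\{a_0,\dots,a_3\}$ and $\{b_0,\dots,b_3\}$, with $a_0b_0$ missing. For $i=1,2,3$ the vertex $a_i$ expands to an edge $p_iA_i$, where $p_i$ carries the edges to $b_0$ and $b_{f(i)}$. Likewise $b_j$ expands to $q_jB_j$, where $q_j$ carries the edges to $a_0$ and $a_{g(j)}$. Thus $H$ is described by two maps $f,g$ from $\{1,2,3\}$ to itself, and their roles are symmetric. We use the following standard description of the Petersen graph.

\smallskip
($*$) If the three $4$-valent vertices of $K_{3,4}$ are expanded according to the three different pairings of their neighbors, the result is $P$.
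\smallskip

We first show that $H$ contains one of the two required graphs whenever
\begin{equation}\label{criterion}
\{i,i',m\}=\{1,2,3\},\quad f(i)=f(i')=s,\quad g(j)=m\ \text{ for some } j\neq s .
\end{equation}
We may assume $m=3$. Let $k$ be the index different from $j$ and $s$, and delete the edge $a_3b_s$. Then $a_3$ and $b_s$ become single trivalent vertices. The $4$-cycle $b_0p_1b_sp_2$ is joined to $a_3,A_1,a_0,A_2$, in this order. If $g(k)=3$ we have the Franklin graph, the other two $4$-cycles being $A_1B_jA_2B_k$ and $a_0q_ja_3q_k$. Otherwise we may assume $g(k)=1$. Deleting $b_0p_2$ turns the $4$-cycle into an edge which pairs the four vertices $a_0,A_1,A_2,a_3$ as $02|13$. The edges $q_jB_j$ and $q_kB_k$ pair them as $03|12$ and $01|23$. By ($*$) we have the Petersen graph.

If $f$ is a bijection, removing $a_0$ leaves the Petersen graph by ($*$), and similarly for $g$. So after renumbering we may assume
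\[
f(1)=f(2)=s,\qquad g(1)=g(2)=r .
\]
If $r=3$, then (\ref{criterion}) holds, and the case $s=3$ is symmetric. Exchanging $a_1$ with $a_2$ and $b_1$ with $b_2$ if necessary, we may assume $r=s=1$. Now (\ref{criterion}) holds with $m=j=3$ if $g(3)=3$, and with $m=1$, $j=2$ if $f(3)=1$. The cases $f(3)=3$ and $g(3)=1$ are symmetric to these.

Only $f(3)=g(3)=2$ remains. Delete $a_2b_1$ and $a_3b_0$. The resulting graph has the hexagon $p_1A_1B_3A_3B_2A_2$, and the neighbors $q_1,q_2,q_3$ of $a_0$ are joined to its three pairs of opposite vertices. This is the Petersen graph.
\end{proof}

This completes the proof of theorem \ref{thm:converse}.

\medskip
{\bf Remarks.} 1. It is not enough to test (c) on $G$ itself. Two disjoint Petersen graphs have $F(\phi+2)=25=\phi^{30}\,|5\phi^{-15}|^2$.

2. Tutte's $4$-flow conjecture suggests asking whether (\ref{positive}) holds for all graphs without a Petersen minor. It does not. In the Franklin graph, subdivide the two edges between one pair of $4$-cycles and join the two new vertices. In the notation of lemma \ref{lem:values}, the flow polynomial of this graph is
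\[
\operatorname{tr}\big((J-1)S^3\big)=(Q-2)\lambda_0^3+(Q-1)(Q-3)\lambda_1^3-4Q(Q-3).
\]
At $\phi+2$ it equals $8\phi-16<0$. Since $P$ is cubic, a Petersen minor would give a subdivision of $P$. Our graph has two $4$-edge cuts, each separating two of the three $4$-cycles from the other six vertices. A cut of $P$ with at most four edges has at most two vertices on one side. So for each of the two cuts, all eight vertices on the larger side would be branch vertices. This gives twelve branch vertices, a contradiction.

\section{Beraha numbers and other values of $Q$}\label{sec:other}

\subsection{An identity for each Beraha number}
Let $n\geq5$ and $B_n=2+2\cos(2\pi/n)$. Take the Temperley-Lieb category at $A=ie^{\pi i/2n}$, so that $d=2\cos(\pi/n)$, modulo its trace radical. The projectors $P^{(m)}$ with $m$ even, $0\leq m\leq n-2$, are the simple objects of a unitary ribbon fusion category. Their dimensions are
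\[
\Delta_m=\frac{\sin((m+1)\pi/n)}{\sin(\pi/n)},\qquad\text{and}\qquad \sum_m\Delta_m^2=\frac{n}{4-B_n}.
\]
For a colored cubic graph, let $\langle\Gamma,c\rangle$ be its Kauffman bracket evaluation. Let $\Theta(v,c)$ be the value of the theta graph with the three colors at $v$; see \cite{KL}. The space $H_v$ at an admissible vertex is one-dimensional, and $\Theta(v,c)$ is the squared norm of its standard generator. Lemma \ref{lem:main} thus takes the following form.

\begin{cor}
For a flat embedding $\Gamma$ of a cubic graph $G$,
\[
F_G\Big(\frac{n}{4-B_n}\Big)=\sum_c\frac{\prod_e\Delta_{c(e)}}{\prod_v\Theta(v,c)}\,|\langle\Gamma,c\rangle|^2
\;\geq\;\Big(\frac{\sqrt{B_n-1}}{B_n-2}\Big)^{V}\,\big|R_\Gamma(e^{2\pi i/n})\big|^2 ,
\]
where $c$ runs over the admissible colorings by nonzero even integers.
\end{cor}

The last expression is the term in which all edges have color $2$. For $n=5$ it is the only term, and we recover (\ref{golden}). For a graph drawn in the plane, $R_\Gamma(e^{2\pi i/n})=F_G(B_n)$.

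\subsection{A characterization of flat embeddings}
Theorem \ref{thm:converse} concerns abstract cubic graphs. Allowing all categories gives a converse for the embedding itself, with no restriction on the degrees.

\begin{theorem}\label{thm:flat}
A spatial graph is flat if and only if each of its subgraphs satisfies {\rm(\ref{general})} for every unitary ribbon fusion category $\C$.
\end{theorem}

\begin{proof}
One direction is lemma \ref{lem:main}. For the other, let $\Gamma$ be any nonempty subgraph of the given spatial graph, with first Betti number $\beta$. Let $X$ be its exterior and $M$ the double of $X$. By (R2) it suffices to show that $\pi_1X$ is free.

Consider the sum over all colorings, now allowing the unit color:
\[
W_\C(\Gamma)=\sum_c\Big(\prod_e d_{c(e)}\Big)Y(\Gamma,c).
\]
Grouping the colorings by their support expresses $W_\C(\Gamma)$ as the sum of $N_\C$ over the spanning subgraphs of $\Gamma$. The corresponding sum of flow polynomials counts all flows, so it is $Q^\beta$. By hypothesis, therefore, $W_\C(\Gamma)=(\dim\C)^\beta$.

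Suppose $\C$ is modular, and set ${\mathcal D}=\sqrt{\dim\C}$. Normalize the Reshetikhin-Turaev invariant by $\mathrm{RT}(S^3)={\mathcal D}^{-1}$. We recall how $W_\C$ is expressed in the associated unitary TQFT \cite[Chapter IV]{Tu}; compare \cite{BGM,Be}. The manifold $X$ defines a vector in the state space of $\partial X$, of squared norm $\mathrm{RT}(M)$. An orthogonal basis of this space is given by a regular neighborhood of $\Gamma$, with the edges colored and the vertices labeled by orthonormal bases of the $H_v$. These basis vectors have squared norms ${\mathcal D}^{E-V}/\prod_e d_{c(e)}$. Their pairings with the vector of $X$ are ${\mathcal D}^{-1}$ times the values of $Z(\Gamma,c)$, up to a phase. Parseval's formula gives
\[
W_\C(\Gamma)={\mathcal D}^{E-V+2}\,\mathrm{RT}(M).
\]

Now let $\C$ be the representation category of the Drinfeld double of a finite group $K$. Then ${\mathcal D}=|K|$ and $\mathrm{RT}(M)=|\Hom(\pi_1M,K)|/|K|$; see \cite{TV}. Comparing the two expressions for $W_\C(\Gamma)$, we find that for every finite group $K$
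\[
|\Hom(\pi_1M,K)|=|K|^{r},\qquad r=2\beta-E+V-1 .
\]
By induction on $|K|$, the group $\pi_1M$ has as many surjections onto $K$ as the free group of rank $r$. The two groups have the same finite quotients, hence isomorphic profinite completions \cite{DFPR}.

Wilton and Zalesskii \cite[Theorem A]{WZ} proved that closed orientable $3$-manifolds whose groups have isomorphic profinite completions have the same number of irreducible summands and the same number of $S^1\times S^2$ summands. So $M$ is a connected sum of $r$ copies of $S^1\times S^2$, and $\pi_1M$ is free. Since $X$ is a retract of its double, $\pi_1X$ embeds in $\pi_1M$ and is free as well.
\end{proof}

\end{document}
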